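\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\rem}{\rho_{\mathrm{EM}}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{\bf The limiting convergence rate of the Gibbs sampler for generalized linear mixed models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dimension free bounds on the geometric convergence rates of Gibbs samplers for mixed models have required normal responses and clusters whose size grows faster than their number. We find the exact limit of the rate when the clusters stay bounded, for the standard two-block Gibbs sampler in logistic, probit, Poisson and normal random-intercept models with covariates. If the limiting profile likelihood of the random-effect variance has a single, nondegenerate, interior peak, the rate converges to $\max\{\rem,e^{-b\kappa}\}<1$. Here $\rem$ is the fraction of missing information, $b$ is the scale of the inverse gamma prior, and $\kappa$ measures overdispersion. Apart from degenerate cases, the rate otherwise converges to one. Thus the prior never washes out of the rate, and for vague priors the usual identification of the Gibbs rate with the EM rate is wrong. One extra scalar update removes the prior-dependent term. A special case settles a problem of Davis and Hobert on Rosenthal's James--Stein sampler.
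\end{abstract}

\section{Introduction}
\label{sec:intro}

Convergence complexity analysis asks how the convergence rate of a Monte Carlo Markov chain changes as the data set grows. For normal random effects models, \citet{QH} and \citet{DH} proved that the geometric convergence rates of certain Gibbs samplers tend to zero, and \citet{JH} extended this to linear mixed models. These results need very large clusters. In \citet{JH}, the average cluster size must grow faster than $q^{2+\delta}$, where $q$ is the number of clusters. Longitudinal and clustered data usually have the opposite shape: there are many small clusters, and the responses are often binary or counts.

In this regime, mixing times from warm or carefully chosen starts are known to stay bounded \citep{YR,AZ,ARZ}. Such results do not control the geometric rate, as \citet{AZ} point out. Even for the James--Stein sampler of \citet{Ros}, which has one normal observation per cluster, \citet{DH} left open whether the rate stays away from one. They gave numerical evidence that it does. In this paper we compute the limit of the rate for a class of generalized linear mixed models that contains this example.

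For $i=1,\dots,q$ and $j=1,\dots,r_i$, let the response $y_{ij}$ have density proportional to $\exp\{-\varphi_{y_{ij}}(\theta_{ij})\}$, where
\[
\theta_{ij}=x_{ij}^\top\beta+\eta_i,\qquad \eta_i\stackrel{\text{ind}}{\sim}\mathrm N(w_i^\top\mu,s).
\]
Here $x_{ij}\in\R^p$, $p\ge0$, holds the covariates that vary within clusters, and $w_i\in\R^k$ holds those that do not. The first coordinate of $w_i$ is $1$. The function $\varphi_y\ge0$ is one of
\[
\log(1+e^\theta)-y\theta,\qquad -\log\Phi\big((2y-1)\theta\big),\qquad e^\theta-y\theta+y\log y-y,\qquad \frac{(y-\theta)^2}{2V},
\]
which give the logistic, probit, Poisson and normal models, the last with $V$ known. We put a flat prior on $\omega=(\beta,\mu)$ and an independent gamma prior on $\lambda=1/s$, with shape $a>0$ and rate $b>0$. Write $\psi=(\omega,s)$, let $W$ be the matrix with rows $w_i^\top$, and put
\[
h_i(\eta_i)=\sum_j\varphi_{y_{ij}}(x_{ij}^\top\beta+\eta_i),\qquad H(\beta,\eta)=\sum_ih_i(\eta_i),\qquad e_i=\eta_i-w_i^\top\mu,
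\]
\[
\nu=a+q/2,\qquad S=b+\tfrac12\sum_ie_i^2,\qquad \nu_0=\nu-k/2,\qquad S_0=\min_\mu S .
\]
The posterior density of $(\omega,\lambda,\eta)$ is proportional to $e^{-H}\lambda^{\nu-1}e^{-\lambda S}$. We study the Gibbs sampler of \citet{ZK}, written in hierarchically centered form \citep{GSC}.

\medskip\hrule\medskip
\noindent One iteration, started from $\psi=(\beta,\mu,s)$:
\begin{enumerate}[itemsep=0pt]
\item Draw each $\eta_i$ independently from the density proportional to $\exp\{-h_i(\eta_i)-e_i^2/(2s)\}$.
\item Draw $\beta$ from the density proportional to $\exp\{-H(\beta,\eta)\}$.
\item Draw $1/s\sim\mathrm{Gamma}(\nu_0,S_0)$.
\item Draw $\mu\sim\mathrm N\big((W^\top W)^{-1}W^\top\eta,\ s(W^\top W)^{-1}\big)$.
\end{enumerate}
\hrule\medskip

\noindent The densities in steps 1 and 2 are log-concave and of fixed dimension. Steps 2--4 draw $\psi$ given $\eta$, so this is a two-block sampler. Let $K$ be the transition kernel of the $\psi$-chain and $\Pi$ the posterior distribution of $\psi$. The \emph{geometric convergence rate} $\rho_*$ is the infimum of those $\rho$ for which some finite function $M$ satisfies
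\begin{equation}\label{eq:ge}
\tv(K^n_\psi,\Pi)\le M(\psi)\rho^n\qquad\text{for all $\psi$ and $n$.}
\end{equation}

A normal approximation to the posterior suggests that $\rho_*$ should approach the rate $\rem$ of the EM algorithm, which is the largest fraction of missing information \citep{DLR,SR,RS}. Our main result, Theorem~\ref{thm:main}, shows that under a unimodality condition
\[
\rho_*\longrightarrow\max\{\rem,\ e^{-b\kappa}\}<1 ,
\]
where $\kappa/2$ is the slope at $s=0$ of the limiting profile log-likelihood. It also shows that the condition is necessary, apart from degenerate cases. For Rosenthal's sampler with true variance $s_0$, the limit is
\begin{equation}\label{eq:JS}
\max\Big\{1-\frac{s_0^2}{(s_0+V)^2},\ \exp\Big(-\frac{bs_0}{V^2}\Big)\Big\},
\end{equation}
which answers the question of \citet{DH}.

The following heuristic, which is not used in the proofs, explains the second term. When $s$ is small, one iteration changes $\log s$ by a nearly normal amount with mean $\kappa s+2b/(qs)$ and variance $4/q$. The mean is smallest when $s$ is of order $q^{-1/2}$, where it equals $(8b\kappa/q)^{1/2}$. A random walk with this mean and variance stays near its starting point for $n$ steps with probability about $e^{-nb\kappa}$. That Gibbs samplers stick near zero variance is well known in practice \citep{GvD}. Our formula gives the exact cost.

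The normal limit that we use near the maximum likelihood estimate is a version of those of \citet{Kam} and \citet{AZ}. The new ingredients are the analysis near $s=0$ and a proof that the rest of the state space has no effect on the rate. Our theorem does not contain that of \citet{JH}, who allow $p$ to grow, estimate the error variance, and update $\omega$ together with $\eta$.

Section~\ref{sec:back} collects facts about two-block samplers. Section~\ref{sec:main} states the results and deduces the main theorem from three propositions, which are proved in Sections~\ref{sec:loc}, \ref{sec:int} and~\ref{sec:bd}. Section~\ref{sec:alt} treats the sampler with an extra update. Supporting lemmas and examples are dealt with in the Appendix.

\section{Markov Chain Background}
\label{sec:back}

Conditioning on the data is suppressed from now on. We write $\E$ and $\Pr$ for posterior expectation and probability, $\norm\cdot$ for the posterior $L^2$ norm, and $\E_\psi$, $\Var_\psi$, $\Pr_\psi$ when $\psi$ is held fixed. Define $Tf=\E[f(\psi)\mid\eta]$. As an operator, $K=T^*T$ \citep{LWK}. Its norm on functions of mean zero is therefore
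\[
\norm K_0=\sup\{\norm{Tf}^2:\ \E f=0,\ \norm f=1\}.
\]
Put $N(\psi)=\E_\psi[\pi(\psi\mid\eta)]/\pi(\psi)$, where $\pi$ denotes posterior densities. The first lemma is a form of a standard fact \citep{RR}; a proof is in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:norm}
We have $\rho_*\ge\norm K_0$. If $N(\psi)<\infty$ for every $\psi$, then $\rho_*=\norm K_0$ and
\[
\tv(K_\psi^n,\Pi)\le \tfrac12N(\psi)^{1/2}\rho_*^{\,n-1/2}.
\]
\end{lemma}

For a set $A$ of values of $\psi$, let
\[
\tau(A)=\sup\{\norm{Tf}:\ \norm f=1,\ f=0\text{ off }A\}.
\]
The set function $\tau$ is monotone and subadditive. Taking $f$ proportional to $1_A$ shows that $\Pi(A)\le\tau(A)^2$. The next lemma says that $A$ is negligible if each $\psi\in A$ tends to produce an $\eta$ under which that same $\psi$ is atypical.

\begin{lemma}\label{lem:test}
For every event $B$ determined by $(\psi,\eta)$,
\[
\tau(A)\le\sup_\eta\Pr(B\mid\eta)^{1/2}+\sup_{\psi\in A}{\Pr}_\psi(B^c)^{1/2}.
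\]
\end{lemma}

\begin{proof}
Let $f(\psi)$ and $g(\eta)$ have norm one, with $f=0$ off $A$. By Cauchy--Schwarz, $\E[fg]\le\norm{g1_B}+\norm{f1_{B^c}}$. Condition on $\eta$ in the first term and on $\psi$ in the second, and take the supremum over $f$ and $g$.
\end{proof}

We also use the variance inequality of \citet{BL}: under a density proportional to $e^{-U}$ with $\nabla^2U$ positive definite, $\Var F\le\E[\nabla F^\top(\nabla^2U)^{-1}\nabla F]$. Since $H$ is convex in $\eta$, it gives
\begin{equation}\label{eq:BL}
\Var_\psi F(\eta)\le s\,\E_\psi|\nabla F(\eta)|^2 .
\end{equation}

\section{Main Result}
\label{sec:main}

Call an observation \emph{upper} if $\varphi_y(\theta)\to\infty$ as $\theta\to+\infty$, and \emph{lower} if $\varphi_y(\theta)\to\infty$ as $\theta\to-\infty$. A zero in a binary or Poisson model is upper only, a binary one is lower only, and every other observation is both. A cluster is \emph{two-sided} if it contains an upper and a lower observation, possibly the same one. We let $q\to\infty$ under the following assumptions, which do not require the model to be correct.

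\begin{enumerate}[label=$(B_\arabic*)$]
\item The clusters $(r_i,w_i,(x_{ij},y_{ij})_{j\le r_i})$ are iid. Cluster sizes and covariates are bounded, and the responses have moments of all orders.
\item For each $\beta\ne0$, with positive probability cluster $1$ has an upper observation $j$ and a lower observation $l$ with $(x_{1j}-x_{1l})^\top\beta>0$. For each $\mu\neq0$, with positive probability cluster $1$ is two-sided and $w_1^\top\mu\ne0$.
\end{enumerate}
Condition $(B_2)$ rules out separation. When the model is correct, it says that the within-cluster differences of the $x_{ij}$ span $\R^p$ and that the $w_i$ span $\R^k$, where for binary data only clusters of size at least two count.

Let $Z$ be standard normal and let $\mathbb E$ denote expectation over the data. For $s\ge0$, define
\[
\ell_i(\omega,s)=\log\E_Z\exp\{-h_i(w_i^\top\mu+\sqrt s\,Z)\},\qquad \ell=\sum_{i=1}^q\ell_i,\qquad\Lambda=\mathbb E\,\ell_1 .
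\]
All statements below hold for almost every data sequence, and inequalities are asserted for all large $q$. The letters $c$ and $C$ denote positive constants that do not depend on $q$, and $Y_i$ denotes a polynomial in $\sum_j|y_{ij}|$. All three may change from line to line. The next lemma is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:reg}
Assume $(B_1)$ and $(B_2)$. Let $\mathcal C\subset\R^{p+k}\times[0,\infty)$ be compact, and let $\mathcal T$ index the two-sided clusters among the first $q$.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item For each $n$ and each $m\le4$, uniformly over $\psi\in\mathcal C$ with $s>0$,
\[
\E_\psi|e_i/\sqrt s|^n+\E_\psi\sup_{|u|\le1}|\varphi^{(m)}_{y_{ij}}(\theta_{ij}+u)|^n\le Y_i .
\]
\item For all $\psi$, $\partial_s\ell_i=\frac12\E_\psi(h_i'^2-h_i'')\ge-Y_i$. Also $\ell/q\to\Lambda$ uniformly on $\mathcal C$, together with the derivatives of orders one and two.
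\item $\ell$ is concave in $\omega$, and $\nabla^2_\omega\Lambda$ is negative definite.
\item For all values of the arguments, $\sum_{i\in\mathcal T}|w_i^\top\mu|\ge cq|\mu|$,
\[
H\ge c\Big(q|\beta|+\sum_{i\in\mathcal T}|\eta_i|\Big)-Cq,\qquad
\frac\ell q\le C-c\Big(|\beta|+\frac{|\mu|}{\sqrt{1+s}}+\log(1+s)\Big).
\]
In particular, the posterior is proper.
\item $\Lambda(\cdot,s)$ has a unique maximizer $\omega(s)$, which is continuous in $s$. Let $\Lambda_*(s)=\Lambda(\omega(s),s)$. Uniformly for $s$ in bounded sets, $q^{-1}\log\int e^{\ell}\,d\omega\to\Lambda_*(s)$, and $\Pr(|\omega-\omega(s)|>\delta\mid s)\to0$ for each $\delta>0$.
\end{enumerate}
\end{lemma}

By the implicit function theorem, the profile log-likelihood $\Lambda_*$ is twice continuously differentiable. Put
\[
\kappa=2\Lambda_*'(0)=2\,\partial_s\Lambda(\omega(0),0)=\mathbb E\,(h_1'^2-h_1''),
\]
where the last expression is evaluated at the best-fitting model without random effects. Thus $\kappa$ is the population value of the score for overdispersion. Our last condition involves only the function $\Lambda_*$ of one variable.

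\begin{enumerate}[label=$(B_3)$]
\item $\kappa>0$, the derivative $\Lambda_*'$ has exactly one zero $s^*$ in $(0,\infty)$, and $\Lambda_*''(s^*)<0$.
\end{enumerate}

Under $(B_3)$, $\Lambda$ is maximized at $\psi^*=(\omega(s^*),s^*)$, where its Hessian is negative definite. By Lemma~\ref{lem:reg}, the maximizer $\hat\psi$ of $\ell$ converges to $\psi^*$. Let
\[
\ell_i^c=-h_i(\eta_i)+\tfrac12\log\lambda-\tfrac12\lambda e_i^2
\]
be the complete-data log-likelihood of cluster $i$. Taking derivatives in the coordinates $\vartheta=(\beta,\lambda\mu,\lambda)$, define the observed, missing and complete information at $\psi^*$ by
\[
I_o=-\nabla^2\Lambda,\qquad I_m=\mathbb E\,\Var_{\psi^*}(\nabla\ell_1^c),\qquad I_c=I_o+I_m=-\mathbb E\,\E_{\psi^*}\nabla^2\ell_1^c .
\]
Let $\rem\in[0,1)$ be the largest eigenvalue of $I_c^{-1}I_m$. It does not depend on the coordinates.

\begin{theorem}\label{thm:main}
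Assume $(B_1)$ and $(B_2)$. The following hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item If $(B_3)$ holds, then
\[
\lim_{q\to\infty}\rho_*=\max\{\rem,\ e^{-b\kappa}\}<1 .
\]
Moreover, for each compact $\mathcal C\subset\R^{p+k}\times(0,\infty)$ there is a constant $C$ such that, for all large $q$, all $\psi\in\mathcal C$ and all $n\ge1$,
\begin{equation}\label{eq:tv}
\tv(K^n_\psi,\Pi)\le C\exp\big[\{\ell(\hat\psi)-\ell(\psi)\}/2\big]\,\rho_*^{\,n-1/2}.
\end{equation}
\item If $\kappa\le0$, then $\rho_*\to1$.
\item If $\Lambda_*$ has two strict local maxima in $(0,\infty)$, then $1-\rho_*\le e^{-cq}$ for all large $q$.
\end{enumerate}
\end{theorem}

Since $\Lambda_*(s)\to-\infty$ as $s\to\infty$, the three cases cover every situation in which the stationary points of $\Lambda_*$ in $(0,\infty)$ are nondegenerate. For a start within $O(q^{-1/2})$ of $\hat\psi$, the prefactor in \eqref{eq:tv} is bounded. From such a start, $O(\log(1/\varepsilon))$ iterations give accuracy $\varepsilon$, uniformly in $q$ and $\varepsilon$.

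The next result, proved in Appendix~\ref{app:B}, verifies $(B_3)$ in standard cases. It also shows that $(B_3)$ is a real restriction.

\begin{proposition}\label{prop:ex}
Suppose that the data come from the model, with variance $s_0>0$, and that $(B_1)$ and $(B_2)$ hold.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item In the normal model, $(B_3)$ holds for every design, and $\kappa=s_0\,\mathbb E(r_1^2)/V^2$.
\item In the other three models, $(B_3)$ holds if $p=0$, $k=1$ and $r_i\equiv r$. For the logistic model $\kappa=r(r-1)\Var\{(1+e^{-\eta_1})^{-1}\}$, and for the Poisson model $\kappa=r^2\Var(e^{\eta_1})$. The variances are taken under the true law of $\eta_1$.
\item There are logistic models with covariates for which $\kappa<0$.
\end{enumerate}
\end{proposition}

Rosenthal's sampler is the normal case with $p=0$ and $k=r_i=1$. In the coordinates $(\mu,s)$ we then have $I_c=\mathrm{diag}(1/s_0,1/(2s_0^2))$, and $I_o$ is the same matrix with $s_0+V$ in place of $s_0$. This gives \eqref{eq:JS}.

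\begin{remark}
The term $e^{-b\kappa}$ dominates for vague priors. In the logistic model of part (b) with $r=5$ and the common choice $b=0.001$, the limiting spectral gap is at most $0.005$, whatever the true parameters. For the improper priors with $b=0$ and $a<0$, which include the flat prior on $\sqrt s$, the proof of Proposition~\ref{prop:bd}(a) below applies unchanged and gives $\rho_*\to1$. The region responsible has exponentially small posterior mass under $(B_3)$, which is why warm-start analyses do not see it.
\end{remark}

The prior-dependent term can be removed by alternating between parametrizations, in the spirit of \citet{YM}. Add the following step to each iteration.
\begin{enumerate}[start=5]
\item Draw $\eta$ afresh as in step 1, and put $z_i=e_i/\sqrt s$. Draw a new value of $\xi=\log s$ from the density proportional to $\exp\{-H(\beta,W\mu+e^{\xi/2}z)-a\xi-be^{-\xi}\}$.
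\end{enumerate}

\begin{theorem}\label{thm:alt}
Under $(B_1)$--$(B_3)$, and for all $a,b>0$, the geometric convergence rate $\tilde\rho_*$ of the sampler with steps 1--5 satisfies $\limsup\tilde\rho_*\le\rem$ almost surely.
\end{theorem}

As in the semiclassical analysis of Schr\"odinger operators \citep{Sim}, we prove Theorem~\ref{thm:main} by reducing the spectral problem to a few small regions. Let $t=\sqrt q(\vartheta-\hat\vartheta)$, and define
\[
A_0=A_0(R)=\{|t|\le R\},\qquad A_1=A_1(\delta)=\{|\omega-\omega(0)|\le\delta,\ 0<s\le\delta\}.
\]
The localization condition, proved in Section~\ref{sec:loc}, says that only these two regions matter.

\begin{proposition}\label{prop:loc}
Under $(B_1)$--$(B_3)$, for all $\varepsilon,\delta>0$ there is an $R$ such that $\tau((A_0\cup A_1)^c)\le\varepsilon$ for all large $q$.
\end{proposition}

Let $\pi_q(t)$ and $k_q(t,t')$ be the stationary and transition densities of the chain in the coordinate $t$. Let $\pi_\infty$ be the $\mathrm N(0,I_o^{-1})$ density, and let $k_\infty(t,\cdot)$ be the density of
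\[
\mathrm N\big(I_c^{-1}I_mt,\ I_c^{-1}+I_c^{-1}I_mI_c^{-1}\big).
\]
In a basis where $I_c$ is the identity and $I_m$ is diagonal, $k_\infty$ is a product of autoregressions that are reversible with respect to $\pi_\infty$. Its eigenfunctions are products of Hermite polynomials. Hence its norm on functions of mean zero is $\rem$, and this is attained by a linear function. The interior condition is proved in Section~\ref{sec:int}.

\begin{proposition}\label{prop:int}
Assume $(B_1)$--$(B_3)$.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item Uniformly for $t$ in bounded sets, $\pi_q(t)/\pi_q(0)\to e^{-t^\top I_ot/2}$ and $\int|k_q(t,t')-k_\infty(t,t')|\,dt'\to0$.
\item $N(\psi)$ is finite for every $\psi$. On compact subsets of $\R^{p+k}\times(0,\infty)$, $N(\psi)\le Cq^{(p+k+1)/2}/\pi(\psi)$.
\end{enumerate}
\end{proposition}

The boundary condition is proved in Section~\ref{sec:bd}, along with the slow mixing statement.

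\begin{proposition}\label{prop:bd}
Assume $(B_1)$ and $(B_2)$.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item $\liminf\norm K_0\ge\exp(-b\max\{\kappa,0\})$.
\item If $\kappa>0$, then $\lim_{\delta\to0}\limsup_q\tau(A_1(\delta))^2\le e^{-b\kappa}$.
\item If $\Lambda_*$ has two strict local maxima in $(0,\infty)$, then $1-\norm K_0\le e^{-cq}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (ii) and (iii) follow from Proposition~\ref{prop:bd} and Lemma~\ref{lem:norm}. Assume $(B_3)$. By Lemma~\ref{lem:norm} and Proposition~\ref{prop:int}(b), $\rho_*=\norm K_0$.

Fix $\varepsilon\in(0,1)$. Choose $\delta<s^*$ so small that $\tau(A_1)^2\le e^{-b\kappa}+\varepsilon$ for large $q$. Then choose $R$ as in Proposition~\ref{prop:loc}. Since $\sup_{A_1}\Lambda<\Lambda(\psi^*)$ and the prior mass of $A_1$ is finite, Lemma~\ref{lem:reg}(b) gives $\Pi(A_1)\to0$. Therefore
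\begin{equation}\label{eq:tight}
\Pi(A_0^c)\le\varepsilon^2+o(1).
\end{equation}
As $\varepsilon$ is arbitrary, $t$ is tight under the posterior. Proposition~\ref{prop:int}(a) now shows that $\pi_q\to\pi_\infty$ locally uniformly. In particular $\pi(\hat\psi)\ge cq^{(p+k+1)/2}$. The prior density is bounded above and below on compact sets, so Lemma~\ref{lem:norm} and Proposition~\ref{prop:int}(b) give \eqref{eq:tv}.

The function $\Delta_q(t,t')=\pi_q(t)k_q(t,t')-\pi_\infty(t)k_\infty(t,t')$ is symmetric, and $\int|\Delta_q(t,t')|\,dt'\to0$ uniformly on $A_0$. Using $2|f(t)f(t')|\le f(t)^2+f(t')^2$, we get, uniformly over $f$ vanishing off $A_0$,
\begin{equation}\label{eq:form}
\norm{Tf}^2=\iint f(t)f(t')\pi_\infty(t)k_\infty(t,t')\,dt\,dt'+o(1)\norm f^2 .
\end{equation}
Apply this to the leading linear eigenfunction of $k_\infty$, truncated to $A_0$. Its posterior mean tends to zero. Letting $R\to\infty$ gives $\liminf\norm K_0\ge\rem$. With Proposition~\ref{prop:bd}(a), this proves the lower bound.

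For the upper bound, let $\E f=0$ and $\norm f\le1$. Write $f=f_0+f_1+f_2$, where $f_0=f1_{A_0}$ and $f_1=f1_{A_1}$. The sets $A_0$ and $A_1$ are disjoint for large $q$. Since $|\E f_0|=|\E(f1_{A_0^c})|$, \eqref{eq:tight} and \eqref{eq:form} give
\[
\norm{Tf_0}^2\le\rem\norm{f_0}^2+(\E f_0)^2+o(1)\le\rem\norm{f_0}^2+\varepsilon^2+o(1).
\]
By Cauchy--Schwarz and Proposition~\ref{prop:int}(a),
\[
|\langle Tf_0,Tf_1\rangle|=|\langle f_0,Kf_1\rangle|\le\sup_{\psi\in A_0}K(\psi,A_1)^{1/2}\to0 .
\]
Finally, $\norm{Tf_2}\le\varepsilon$. Hence, uniformly in $f$,
\begin{equation}\label{eq:key}
\norm{Tf}^2\le\rem\norm{f1_{A_0}}^2+e^{-b\kappa}\norm{f1_{A_1}}^2+5\varepsilon+o(1).
\end{equation}
It follows that $\limsup\norm K_0\le\max\{\rem,e^{-b\kappa}\}$.
\end{proof}

\section{Localization Condition: Proof of Proposition~\ref{prop:loc}}
\label{sec:loc}

The posterior density of $(\omega,\xi)$, where $\xi=\log s$, is proportional to $\exp(\ell-a\xi-b/s)$. Put
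\begin{equation}\label{eq:G}
G=\partial_\xi\log\pi(\omega,\xi)=s\,\partial_s\ell+b/s-a .
\end{equation}
Differentiation under the integral sign gives
\[
\E_\psi(\lambda S-\nu)=G,\qquad\E_\psi\big(\lambda W^\top e\big)=\nabla_\mu\ell,\qquad\E_\psi\nabla_\beta H=-\nabla_\beta\ell .
\]
Let $D=\sum_ih_i''(\eta_i)$. In the Poisson model $\varphi''_y=e^\theta$, and in the other three models $\varphi_y''$ is bounded. So in all cases
\begin{equation}\label{eq:taylor}
H(\beta+u,\eta)\le H(\beta,\eta)+u^\top\nabla_\beta H(\beta,\eta)+C(q+D)|u|^2\qquad(|u|\le1).
\end{equation}

\paragraph{Step 1: regions with a large score are negligible.}
Fix a large $L$, and let
\begin{gather*}
F_1=\{|G|\ge2L\sqrt\nu\},\qquad F_2=\{\sqrt s\,|\nabla_\mu\ell|\ge2L\sqrt q\},\\
F_3=\{|\nabla_\beta\ell|\ge2L^2\sqrt q\}\setminus(F_1\cup F_2).
\end{gather*}
We use Lemma~\ref{lem:test} to show that $\tau(F_j)\le CL^{-1/2}$ for large $q$, with $C$ independent of $L$.

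For $F_1$, take $B=\{|\lambda S-\nu|>L\sqrt\nu\}$. Given $(\eta,\omega)$, $\lambda S$ is $\mathrm{Gamma}(\nu,1)$, so $\Pr(B\mid\eta)\le L^{-2}$. By \eqref{eq:BL},
\[
\Var_\psi(\lambda S)\le\lambda\,\E_\psi\sum_ie_i^2\le2(\nu+G).
\]
On $F_1$, Chebyshev's inequality therefore gives $\Pr_\psi(B^c)\le8(\nu+|G|)/G^2\le C/L$.

For $F_2$, take $B=\{|W^\top e|/\sqrt s>L\sqrt q\}$. Given $(\eta,s)$, the vector $W^\top e/\sqrt s$ is $\mathrm N(0,W^\top W)$. Given $\psi$, it has mean $\sqrt s\,\nabla_\mu\ell$, and by \eqref{eq:BL} its covariance is at most $W^\top W$. Since $\mathrm{tr}(W^\top W)\le Cq$, both probabilities in Lemma~\ref{lem:test} are at most $C/L^2$.

Before treating $F_3$, note that off $F_1$, \eqref{eq:G} and Lemma~\ref{lem:reg}(b) give $b/s\le2L\sqrt\nu+a+Cqs$. This forces $1/s=O(\sqrt q)$. Hence, uniformly off $F_1\cup F_2$,
\begin{equation}\label{eq:small}
s\,\partial_s\ell=O(\sqrt q),\qquad\sqrt{1+s}\,|\nabla_\mu\ell|=O(q^{3/4}).
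\end{equation}
It follows that $\E_\psi D\le Cq$ there. This is trivial when $\varphi_y''$ is bounded. In the Poisson model, $h_i''=h_i'+\sum_jy_{ij}$, so $\E_\psi D=\sum_{ij}y_{ij}-\partial_{\mu_1}\ell$. Also, since $\ell$ is concave in $\beta$, the identity $\nabla_\beta^2\ell=\Var_\psi(\nabla_\beta H)-\E_\psi\nabla_\beta^2H$ gives
\[
\mathrm{tr}\,\Var_\psi(\nabla_\beta H)\le C\,\E_\psi D\le Cq .
\]
Now take $B=\{|\nabla_\beta H|>L^2\sqrt q,\ D\le Lq\}$. On $F_3$, the inequalities of Chebyshev and Markov give $\Pr_\psi(B^c)\le C/L$. On the event $B$, apply \eqref{eq:taylor} to a step of length $q^{-1/2}$ in the direction $-\nabla_\beta H$. It shows that
\[
H-\min_\beta H\ge L^2-C(1+L)\ge L^2/2 .
\]
Let $\beta_\eta$ minimize $H(\cdot,\eta)$. By convexity and integration by parts,
\[
\E\big[H-\min_\beta H\mid\eta\big]\le\E\big[(\beta-\beta_\eta)^\top\nabla_\beta H\mid\eta\big]=p .
\]
So $\Pr(B\mid\eta)\le2p/L^2$, and the claim is proved.

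Choose $L$ so that $\tau(F_1\cup F_2\cup F_3)\le\varepsilon$, and let $\mathcal S_q$ be the complement of this union. It remains to show that $\mathcal S_q\subset A_0\cup A_1$ for some $R$.

\paragraph{Step 2: $\mathcal S_q$ is bounded.}
Let $\psi\in\mathcal S_q$, and put $m=|\beta|+|\mu|/\sqrt{1+s}$. Multiplying $(\beta,\mu,\sqrt s)$ by a constant multiplies all the linear predictors in the definition of $\ell$ by that constant. Hence, by \eqref{eq:small},
\[
\sum_{ij}\E_\psi\big[\theta_{ij}\varphi'_{y_{ij}}(\theta_{ij})\big]=-\beta^\top\nabla_\beta\ell-\mu^\top\nabla_\mu\ell-2s\,\partial_s\ell=o(q)(1+m).
\]
Convexity gives $\varphi_y(\theta)\le\varphi_y(0)+\theta\varphi_y'(\theta)$, so $\E_\psi H\le Cq+o(q)m$. On the other hand,
\[
\sum_i\E_\psi|e_i|\le\{2qs(\nu+G)\}^{1/2}\le Cq\sqrt s .
\]
Together with Lemma~\ref{lem:reg}(d), this gives
\[
\E_\psi H\ge c\Big\{q|\beta|+\frac1{\sqrt{1+s}}\sum_{i\in\mathcal T}\big(|w_i^\top\mu|-\E_\psi|e_i|\big)\Big\}-Cq\ge cqm-Cq .
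\]
Therefore $m\le C_0$ on $\mathcal S_q$, for a constant $C_0$.

To bound $s$, rescale only $(\mu,\sqrt s)$. On $\mathcal S_q$ we get
\begin{equation}\label{eq:scale}
\sum_i\E_\psi[\eta_ih_i'(\eta_i)]=-\mu^\top\nabla_\mu\ell-2s\,\partial_s\ell=o(q).
\end{equation}
For $u\ge1$, let $d_i(u)$ be the infimum of $\E_\psi[\eta_ih_i'(\eta_i)]$ over all $\psi$ with $s\ge u$ and $m\le C_0$. It increases with $u$, and $d_i(u)\ge-Y_i$ because $\eta h_i'(\eta)\ge-h_i(0)$. Fix a cluster. For such $\psi$, the $\mathrm N(w_i^\top\mu,s)$ density is at most $s^{-1/2}$ everywhere, is at least $cs^{-1/2}$ on $[-1,1]$, and gives mass at least $c$ to each of the half-lines $\eta>0$ and $\eta<0$. There are two cases, with constants that may depend on the cluster.

If the cluster is two-sided, the conditional density of $\eta_i$ is at most $Ce^{-h_i}$, and $h_i$ grows at least linearly in both directions. So $\E_\psi\eta_i^2\le C$. Integration by parts gives
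\[
\E_\psi[\eta_ih_i']=1-\E_\psi[\eta_i(\eta_i-w_i^\top\mu)]/s=1-O(s^{-1/2}).
\]
Otherwise $h_i$ is monotone and tends to zero at least exponentially fast in one direction, say as $\eta\to+\infty$. Then $e^{\ell_i}\ge c$, so the conditional density of $\eta_i$ is at most $Cs^{-1/2}$. As $\eta h_i'(\eta)\ge0$ for $\eta<0$,
\[
\E_\psi[\eta_ih_i']\ge-Cs^{-1/2}\int_0^\infty\eta|h_i'(\eta)|\,d\eta=-O(s^{-1/2}).
\]

Thus $\lim_{u\to\infty}d_i(u)$ is at least $1$ for two-sided clusters, and at least $0$ for the others. By $(B_2)$ and monotone convergence, $\mathbb E\,d_1(u)>0$ for some $u$. The strong law of large numbers and \eqref{eq:scale} now show that $s<u$ on $\mathcal S_q$ for all large $q$.

\paragraph{Step 3: conclusion.}
The sets $\mathcal S_q$ eventually lie in a fixed compact subset of $\R^{p+k}\times[0,\infty)$. By \eqref{eq:small}, the definition of $F_3$ and Lemma~\ref{lem:reg}(b), every limit point of a sequence $\psi_q\in\mathcal S_q$ satisfies $\nabla_\omega\Lambda=0$ and $s\,\partial_s\Lambda=0$. By $(B_3)$, the only such points are $(\omega(0),0)$ and $\psi^*$. So $\mathcal S_q$ is eventually contained in the union of $A_1$ and an arbitrarily small ball about $\psi^*$. On a small such ball the Hessian of $\ell$ is at most $-cqI$, while $|\nabla\ell|=O(\sqrt q)$ on $\mathcal S_q$. Points of $\mathcal S_q$ in the ball are therefore within $O(q^{-1/2})$ of $\hat\psi$. \qed

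\section{Interior Condition: Proof of Proposition~\ref{prop:int}}
\label{sec:int}

(a) The first assertion follows from Taylor's theorem, Lemma~\ref{lem:reg}(b) and $\nabla\ell(\hat\vartheta)=0$. For the second, it suffices to consider a convergent sequence $t_q\to t$. Let $\vartheta_q=\hat\vartheta+t_q/\sqrt q$, and draw $\eta$ given $\vartheta_q$. Up to a constant, the log density of $\vartheta$ given $\eta$ is
\[
\Xi(\vartheta)=\sum_i\ell_i^c+(a-1-k)\log\lambda-b\lambda .
\]
It is concave for large $q$, because $\lambda e_i^2=(\lambda\eta_i-w_i^\top\lambda\mu)^2/\lambda$ is convex in $\vartheta$.

The $\ell_i^c$ are independent given $\vartheta_q$. By Lemma~\ref{lem:reg}(a), the suprema over a neighborhood of $\vartheta^*$ of their derivatives of orders one to three have third moments bounded by $Y_i$. The uniform strong law gives
\[
\frac1q\sum_i\Var_{\vartheta_q}(\nabla\ell_i^c)\to I_m,\qquad-\frac1q\sum_i\E_{\vartheta_q}\nabla^2\ell_i^c\to I_c .
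\]
Also $q^{-1/2}\sum_i\E_{\vartheta_q}\nabla\ell_i^c=q^{-1/2}\nabla\ell(\vartheta_q)\to-I_ot$. By Lyapunov's theorem,
\[
\zeta_q=q^{-1/2}\nabla\Xi(\vartheta_q)\ \Rightarrow\ \zeta\sim\mathrm N(-I_ot,I_m).
\]
By Chebyshev's inequality and Taylor's theorem, locally uniformly in $u$ and in probability,
\[
\Xi(\vartheta_q+u/\sqrt q)-\Xi(\vartheta_q)-\zeta_q^\top u\to-\tfrac12u^\top I_cu .
\]
Pass to a Skorokhod representation, in which both limits hold almost surely. Concave functions that converge locally uniformly to a strictly concave quadratic are eventually bounded by a single function $C-c|u|$. So the conditional density of $u$ converges in $L^1$ to that of $\mathrm N(I_c^{-1}\zeta,I_c^{-1})$. Averaging over $\eta$, we see that the law of $t'=t_q+u$ converges in total variation to the normal law with mean $t-I_c^{-1}I_ot=I_c^{-1}I_mt$ and covariance $I_c^{-1}+I_c^{-1}I_mI_c^{-1}$.

(b) Given $\eta$, the density of $\log s$ is at most $C\sqrt q$. Given $(\eta,s)$, the density of $\mu$ is at most $C(q/s)^{k/2}$. By \eqref{eq:taylor} and the symmetry $u\mapsto-u$,
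\[
\frac1{\pi(\beta\mid\eta)}=\int e^{H(\beta,\eta)-H(\beta+u,\eta)}\,du\ge\int_{|u|\le1}e^{-C(q+D)|u|^2}\,du\ge c\,(q+D)^{-p/2}.
\]
By Lemma~\ref{lem:reg}(a), $\E_\psi(q+D)^{p/2}$ is finite for every $\psi$, and is at most $Cq^{p/2}$ on compact sets. Multiplying the three bounds proves the claim. \qed

\section{Boundary Condition: Proof of Proposition~\ref{prop:bd}}
\label{sec:bd}

We begin with a lemma that holds for any conjugate update of a variance. In its statement, $\nu$ and $S$ are generic. Suppose that $(\lambda,S)$ has a joint distribution on $(0,\infty)^2$ proportional to $\lambda^{\nu-1}e^{-\lambda S}\,d\lambda\,\chi(dS)$, for some measure $\chi$. Let $g$ be the density of $\xi=-\log\lambda$. Since $g(\xi)$ is proportional to $\lambda^\nu\int e^{-\lambda S}\chi(dS)$, we have
\begin{equation}\label{eq:laplace}
\E\big[e^{-u\lambda S}\mid\xi\big]=(1+u)^{-\nu}\,\frac{g(\xi-\log(1+u))}{g(\xi)},\qquad u>-1 .
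\end{equation}
Let $P$ be the kernel of the $\xi$-chain that alternates between $S$ and $\lambda$. One step takes $\xi$ to
\begin{equation}\label{eq:step}
\xi'=\xi+\log(\lambda S)-\log J,
\end{equation}
where $J\sim\mathrm{Gamma}(\nu,1)$ is independent of $(\lambda,S)$.

\begin{lemma}\label{lem:gamma}
\begin{enumerate}[label=(\alph*)]
\item If $(\log g)'\ge G_0>0$ on $(-\infty,\xi_0]$, then every $f$ that vanishes on $(\xi_0,\infty)$ satisfies
\[
\E\big[\E(f\mid S)^2\big]\le\exp\Big\{-\frac{G_0^2}{4(\nu+G_0)}\Big\}\,\E f^2 .
\]
\item Consider a sequence of such distributions with $\nu\to\infty$. Suppose that $g(\xi_\nu+t/\sqrt\nu)/g(\xi_\nu)\to e^{\gamma t}$ locally uniformly in $t$, for some points $\xi_\nu$ and some $\gamma\in\R$. Then $\liminf\norm P_0\ge e^{-\gamma^2/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use Schur's test with the weight $\lambda^\alpha$, where $\alpha=G_0/2$. For $\xi\le\xi_0$ and $u\ge0$, the right-hand side of \eqref{eq:laplace} is at most $(1+u)^{-\nu-G_0}$. Hence
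\[
\E[(\lambda S)^{-\alpha}\mid\xi]=\frac1{\Gamma(\alpha)}\int_0^\infty u^{\alpha-1}\E[e^{-u\lambda S}\mid\xi]\,du\le\frac{\Gamma(\nu+\alpha)}{\Gamma(\nu+2\alpha)} .
\]
By Cauchy--Schwarz,
\[
\E(f\mid S)^2\le\E(f^2\lambda^{-\alpha}\mid S)\,\E(\lambda^\alpha\mid S)=\frac{\Gamma(\nu+\alpha)}{\Gamma(\nu)}\,\E\big[f^2(\lambda S)^{-\alpha}\mid S\big].
\]
Taking expectations gives the result with the constant $\Gamma(\nu+\alpha)^2/\{\Gamma(\nu)\Gamma(\nu+2\alpha)\}$. This is at most $\exp\{-\alpha^2/(\nu+2\alpha)\}$, because $(\log\Gamma)''(x)\ge1/x$.

(b) Start the chain at $\xi_\nu+t/\sqrt\nu$. Putting $u=v/\sqrt\nu$ in \eqref{eq:laplace} gives, for every real $v$,
\[
\E\big[\exp\{-v(\lambda S-\nu)/\sqrt\nu\}\mid\xi\big]\to e^{-\gamma v+v^2/2}.
\]
So $(\lambda S-\nu)/\sqrt\nu\Rightarrow\mathrm N(\gamma,1)$. By \eqref{eq:step}, $\sqrt\nu(\xi'-\xi)\Rightarrow U\sim\mathrm N(\gamma,2)$. Let $f=e^{-\gamma t/2}1_{[0,L]}(t)$, where $t=\sqrt\nu(\xi-\xi_\nu)$. By bounded convergence,
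\[
\frac{\langle f,Pf\rangle}{\norm f^2}\to\frac1L\int_0^L\E\big[e^{-\gamma U/2}1_{[0,L]}(t+U)\big]\,dt .
\]
As $L\to\infty$, the right-hand side tends to $\E e^{-\gamma U/2}=e^{-\gamma^2/4}$. For fixed $L$, the support of $f$ has probability tending to zero, since $e^{\gamma t}$ is not integrable on $\R$. Thus $(\E f)^2=o(\norm f^2)$, and centering $f$ does not change the limit.
\end{proof}

We now prove the proposition. For the upper bound we hold $\omega$ fixed, and for the lower bounds we integrate it out.

\paragraph{Part (b).}
Fix $0<\kappa'<\kappa$. For small $\delta$ and large $q$, Lemma~\ref{lem:reg}(b) gives $\partial_s\ell\ge q\kappa'/2$ on $A_1$. By \eqref{eq:G}, on $A_1$,
\[
G\ge\frac{q\kappa's}2+\frac bs-a\ge G_0:=\sqrt{2qb\kappa'}-a .
\]
Given $\omega$, the pair $(\lambda,S)$ has the form considered above, and $(\log g)'=G$. If $f$ vanishes off $A_1$, then Jensen's inequality and Lemma~\ref{lem:gamma}(a) give
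\[
\norm{Tf}^2\le\E\big[\E(f\mid\eta,\omega)^2\big]=\E\big[\E(f\mid S,\omega)^2\big]\le\exp\Big\{-\frac{G_0^2}{4(\nu+G_0)}\Big\}\norm f^2 .
\]
The exponent tends to $-b\kappa'$. Now let $\kappa'\uparrow\kappa$.

\paragraph{Part (a).}
After $\omega$ is integrated out, the pair $(\lambda,S_0)$ has the form considered above, with shape $\nu_0$ and
\[
g(\xi)\propto e^{-a\xi-b/s}\int e^{\ell(\omega,s)}\,d\omega .
\]
If $f$ depends only on $\xi$, then $Tf=\E(f\mid S_0)$. So $\norm K_0\ge\norm P_0$.

Fix $\sigma>0$, let $\xi_q=\log(\sigma/\sqrt q)$, and consider $\xi=\xi_q+t/\sqrt{\nu_0}$ with $t$ bounded. By Lemma~\ref{lem:reg}(e), restricting the integral to $|\omega-\omega(0)|\le\delta$ changes $g(\xi)$ by a factor $1+o(1)$. On this ball, \eqref{eq:G} and Lemma~\ref{lem:reg}(b) show that $G/\sqrt{\nu_0}$ is uniformly within $\varepsilon(\delta)+o(1)$ of
\[
\gamma=\sqrt2\,\Big(\frac{\kappa\sigma}2+\frac b\sigma\Big),
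\]
where $\varepsilon(\delta)\to0$ as $\delta\to0$. Since $\delta$ is arbitrary, the hypothesis of Lemma~\ref{lem:gamma}(b) holds with this $\gamma$. Finally, $\inf_{\sigma>0}\gamma^2/4=b\max\{\kappa,0\}$.

\paragraph{Part (c).}
Keep the notation of part (a). Let $\xi_1$ and $\xi_2$ be the logarithms of the two local maximizers. Choose $\delta$ so that the intervals $I_j=[\xi_j-2\delta,\xi_j+2\delta]$ are disjoint and $\xi_j$ is the unique maximizer of $\Lambda_*(e^\xi)$ on $I_j$. By Lemma~\ref{lem:reg}(e), $q^{-1}\log g(\xi)$ is, up to an additive constant, uniformly close to $\Lambda_*(e^\xi)$ on these intervals.

Given $\varepsilon>0$, there is therefore a $\delta'\in(0,\delta)$ such that the ratio in \eqref{eq:laplace} is at most $e^{\varepsilon q}$ whenever $|\xi-\xi_j|\le\delta'$ and $1+u=e^{\pm\delta/2}$. For such $\xi$, Markov's inequality gives
\[
\Pr\big(|\log(\lambda S_0/\nu_0)|>\delta/2\mid\xi\big)\le2\exp\big\{\varepsilon q-\nu_0(e^{-\delta/2}-1+\delta/2)\big\}.
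\]
This is exponentially small if $\varepsilon$ is small enough, and the same bound holds for $J$. By \eqref{eq:step}, $\Pr(\xi'\notin I_j\mid\xi)\le e^{-cq}$ for these $\xi$. Also $\Pr(|\xi-\xi_j|>\delta'\mid\xi\in I_j)\le e^{-cq}$. One of the two intervals has posterior probability at most $1/2$. Using its indicator as a test function, we get $1-\norm P_0\le2\Pr(\xi'\notin I_j\mid\xi\in I_j)\le e^{-cq}$. \qed

\section{The Extra Update: Proof of Theorem~\ref{thm:alt}}
\label{sec:alt}

Step 5 has operator $K'=T'^*T'$, where $T'f=\E[f\mid\omega,z]$. Define $\tau'$ from $T'$ as $\tau$ was defined from $T$. We claim that $\tau'(A_1)\to0$ when $\delta$ is small.

Let $g$ now denote the density of $\xi$ in step 5, let $u=q^{-1/4}$, and take $B=\{g(\xi+u)\ge Lg(\xi)\}$. Then $\Pr(B\mid\omega,z)\le1/L$. Increasing $\xi$ by $u$ replaces $\eta_i$ by $\eta_i+\alpha e_i$, where $\alpha=e^{u/2}-1$. On $A_1$, $h_i''$ is at most $C\{1+h_i''(\eta_i)^2\}$ between these two points, in all four models. Hence
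\[
\log\frac{g(\xi+u)}{g(\xi)}\ge-\alpha\sum_ie_ih_i'(\eta_i)-C\alpha^2\sum_ie_i^2\{1+h_i''(\eta_i)^2\}+\frac bs(1-e^{-u})-au .
\]
Let $\psi\in A_1$. By Lemma~\ref{lem:reg}(a,b), the variable $-\sum_ie_ih_i'$ has mean $2s\,\partial_s\ell\ge q\kappa s/2$ and variance at most $Cqs$, and the second sum has mean at most $Cqs$. Since $qs+1/s\ge2\sqrt q$, the right-hand side is at least $cu(qs+1/s)\ge cq^{1/4}$ with probability tending to one, uniformly on $A_1$. Lemma~\ref{lem:test}, with $(\omega,z)$ in place of $\eta$, gives $\limsup\tau'(A_1)\le L^{-1/2}$. This proves the claim.

Let $\E f=0$ and $\norm f=1$. Then $K'^{1/2}f$ has mean zero and norm at most one. Taking adjoints shows that $\norm{1_{A_1}K'^{1/2}f}\le\tau'(A_1)$. Applying \eqref{eq:key} to $K'^{1/2}f$, we obtain
\[
\limsup\norm{K'^{1/2}KK'^{1/2}}_0\le\rem .
\]
From any starting point, steps 1--4 produce a distribution with a density in $L^2(\Pi)$, by Proposition~\ref{prop:int}(b). The density after $n$ full iterations is obtained from it by applying $K'^{1/2}(K'^{1/2}KK'^{1/2})^{n-1}K'^{1/2}$. Hence $\tilde\rho_*\le\norm{K'^{1/2}KK'^{1/2}}_0$. \qed

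\bigskip
\noindent{\LARGE\bf Appendix}
\appendix

\section{Proofs of Supporting Lemmas}
\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Suppose that \eqref{eq:ge} holds with $\rho>0$. We may take $M$ to be the smallest possible function, which is measurable. Let $f$ be bounded, with mean zero and norm one, and let it vanish off $\{M\le m\}$ for some $m$. Since $K$ is positive semidefinite, the spectral theorem and Jensen's inequality give
\[
\langle f,Kf\rangle^n\le\langle f,K^nf\rangle\le2m\norm f_\infty^2\rho^n .
\]
So $\langle f,Kf\rangle\le\rho$. Such $f$ are dense among the unit vectors of mean zero, and hence $\norm K_0\le\rho$.

Conversely, start from $\psi$. The first $\eta$ has density $g=\pi(\psi\mid\eta)/\pi(\psi)$ with respect to its marginal posterior, and $\norm g^2=N(\psi)$. The density of $K^n_\psi$ with respect to $\Pi$ is $K^{n-1}T^*g$. Its $L^2$ distance from $1$ is at most $\norm K_0^{n-1/2}\norm g$.
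\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Write $m_i=w_i^\top\mu$.

(a) Let $\eta^\circ$ be the conditional mode of $\eta_i$. Since $h_i\ge0$ and
\[
h_i(\eta^\circ)+(\eta^\circ-m_i)^2/(2s)\le h_i(m_i)\le Y_i,
\]
we have $|\eta^\circ-m_i|\le\sqrt s\,Y_i$. In the Poisson model the same inequality also gives $e^{\eta^\circ}\le Y_i$. The conditional density of $\eta_i$, divided by the $\mathrm N(\eta^\circ,s)$ density, is log-concave with mode $\eta^\circ$. So $|\eta_i-\eta^\circ|$ is stochastically smaller than $\sqrt s\,|Z|$. Each derivative of $\varphi_y$ is bounded by a polynomial in $|y|$, $|\theta|$ and, in the Poisson model, $e^\theta$. The claim follows.

(b) The function $e^{\ell_i}$ solves the heat equation in $(m_i,s)$ with initial value $e^{-h_i}$. It is therefore smooth up to $s=0$, and the formula for $\partial_s\ell_i$ holds. The lower bound is clear when $\varphi_y''$ is bounded. In the Poisson model, $h_i'^2-h_i''=h_i'^2-h_i'-\sum_jy_{ij}\ge-Y_i$. The first and second derivatives of $\ell_i$ are polynomials in conditional moments of the $\varphi^{(m)}_{y_{ij}}(\theta_{ij})$, $m\le4$, so by (a) they are bounded by $Y_i$ on $\mathcal C$. By Jensen's inequality, $-Y_i\le\ell_i\le0$ there. Now apply the uniform strong law for continuous functions with an integrable envelope.

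(c) Take a direction $v=(v_\beta,v_\mu)\ne0$, and put $d_j=x_{ij}^\top v_\beta+w_i^\top v_\mu$ and $\varphi_j=\varphi_{y_{ij}}(\theta_{ij})$. For $s>0$, the Brascamp--Lieb inequality gives
\[
-\partial_v^2\ell_i=\E_\psi\sum_jd_j^2\varphi_j''-\Var_\psi\sum_jd_j\varphi_j'\ge\E_\psi\Big[\sum_jd_j^2\varphi_j''-\frac{(\sum_jd_j\varphi_j'')^2}{\sum_j\varphi_j''+1/s}\Big].
\]
Since $\varphi_j''>0$, Cauchy--Schwarz shows that this is nonnegative, and positive unless all the $d_j$ vanish. At $s=0$ the variance term is absent and the same conclusion holds. By $(B_2)$, some $d_j$ is nonzero with positive probability.

(d) In each model, an upper observation satisfies $\varphi_y(\theta)\ge\theta^+-Y_i$ and a lower one satisfies $\varphi_y(\theta)\ge\theta^--Y_i$. So if $j$ is upper and $l$ is lower,
\[
2h_i\ge\theta_{ij}^++\theta_{il}^--Y_i\ge\max\big\{((x_{ij}-x_{il})^\top\beta)^+,\ |\eta_i|-C|\beta|\big\}-Y_i .
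\]
Maximize over such pairs $(j,l)$, and use $(B_2)$ with the uniform strong law on the unit sphere. This gives
\[
H\ge cq|\beta|-Cq\qquad\text{and}\qquad H\ge\tfrac12\sum_{i\in\mathcal T}|\eta_i|-Cq|\beta|-Cq .
\]
A suitable convex combination is the stated bound on $H$. In the same way $\sum_{\mathcal T}|m_i|\ge cq|\mu|$, and in particular $|\mathcal T|\ge cq$. Next,
\[
\E_Ze^{-c|m_i+\sqrt sZ|}\le C(1+s)^{-1/2}\exp\big\{-c|m_i|/(2\sqrt{1+s})\big\}.
\]
For $s\le1$ this follows from the triangle inequality. For $s>1$ it follows on bounding the $\mathrm N(m_i,s)$ density at $\eta$ by $Cs^{-1/2}\exp\{-c|\eta-m_i|/(2\sqrt s)\}$. Combining these inequalities gives the bound on $\ell$, which makes the posterior integrable for large $q$.

(e) The bound on $\ell/q$ in (d) passes to $\Lambda$. With (c), this gives the existence, uniqueness and continuity of $\omega(s)$. For $s$ in a bounded set, (d) also shows that the part of $\int e^\ell d\omega$ outside a large ball is exponentially negligible. Inside the ball, $\ell/q\to\Lambda$ uniformly, and both assertions follow by Laplace's principle.
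\end{proof}

\section{Examples: Proof of Proposition~\ref{prop:ex}}
\label{app:B}

(a) The responses are normal with mean linear in $\omega$, so $\omega(s)$ is the true value for every $s$. Up to a constant,
\[
\Lambda_*(s)=-\frac12\,\mathbb E\Big[\log(s+V/r_1)+\frac{s_0+V/r_1}{s+V/r_1}\Big].
\]
Hence $\Lambda_*'(s)=\frac12(s_0-s)\,\mathbb E(s+V/r_1)^{-2}$, and the claim follows.

(b) We use a total positivity argument of the kind developed by \citet{Kar}. Given $\eta$, the cluster total $n$ is sufficient. Its mass function is $c_n\exp\{n\,t(\eta)-A(\eta)\}$, with $t$ strictly increasing. The support of $n$ has at least three points, since $(B_2)$ forces $r\ge2$ for binary data. Let $\mathcal U$ be the convex hull of the support. For a continuous function $f$ with Gaussian tails and finitely many zeros, put
\[
\hat f(u)=\int e^{u\,t(\eta)-A(\eta)}f(\eta)\,d\eta,\qquad u\in\mathcal U .
\]
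The number of zeros of $\hat f$, counted with multiplicity, is at most the number of sign changes of $f$. This is Descartes' rule of signs. It follows by induction from Rolle's theorem: if $f$ changes sign at $\eta_0$, then $(e^{-ut(\eta_0)}\hat f)'$ is $e^{-ut(\eta_0)}$ times the transform of $\{t-t(\eta_0)\}f$, which has one sign change fewer.

Let $\phi_0$ be the true normal density of $\eta$. Suppose that a different normal density $\phi$ is a stationary point of $\Lambda$. The score equations say that, for every polynomial $Q$ of degree at most two,
\begin{equation}\label{eq:tp}
\sum_nc_n\,\widehat{(\phi_0-\phi)}(n)\ \frac{\widehat{Q\phi}(n)}{\hat\phi(n)}=0 .
\end{equation}
The densities cross at most twice, so $\widehat{(\phi_0-\phi)}$ has $j\le2$ zeros. Choose $Q\ne0$ of degree at most $j$ such that $\widehat{Q\phi}$ vanishes at these zeros with the same multiplicities. This imposes $j$ linear conditions on $j+1$ coefficients. By the rule of signs, $\widehat{Q\phi}$ has no further zeros. The terms of \eqref{eq:tp} therefore all have the same sign, and at most two of them vanish. This is a contradiction, so the true value is the only stationary point with $s>0$.

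At the true value, $I_o$ is the Fisher information. The score in any nonzero direction has the form $\widehat{Q\phi_0}(n)/\hat\phi_0(n)$, with $Q\ne0$ of degree at most two. It cannot vanish at three points, so $I_o$ is positive definite and $\Lambda_*''(s_0)<0$.

Finally, let $m(\eta)$ and $v(\eta)$ be the mean and variance of $n$ given $\eta$. Then $h'=-t'(n-m)$ and $h''=t'^2v-t''(n-m)$. The best-fitting $\mu$ at $s=0$ solves $m(\mu)=\mathbb E\,n$, so $\kappa=t'(\mu)^2\{\Var(n)-v(\mu)\}$. The term in braces is $r(r-1)$ times the variance of the success probability for binary data, and is $r^2\Var(e^\eta)$ for Poisson data. Both are positive, and $t'=1$ in the logistic and Poisson models.

(c) Let $F$ be the logistic function, and put $\bar F(m)=\E_ZF(m+\sqrt{s_0}Z)$, $f_1=\operatorname{logit}\bar F$ and $f_2=1-2\bar F$. Both $f_1$ and $f_2$ are odd. As $m\to\infty$, $f_1(m)-m\to-s_0/2$ and $f_2(m)\to-1$. So any linear relation among $1,m,f_1,f_2$ is a multiple of $f_1-m=s_0f_2/2$, which would imply $\bar F'(0)=1/(4+s_0)$. This fails for large $s_0$, because $\bar F'(0)\sim(2\pi s_0)^{-1/2}$. Fix such an $s_0$. There are then points $m_1,\dots,m_4$ such that, for every $\varepsilon$, some $\alpha\in\R^4$ solves
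\[
\sum_j\alpha_j=\sum_j\alpha_jm_j=0,\qquad\sum_j\alpha_jf_1(m_j)=\varepsilon,\qquad\sum_j\alpha_jf_2(m_j)=-1 .
\]

Take $p=0$ and $k=3$, with clusters of size one. Let $w$ take four equally likely values, the rows of a matrix with column space $\alpha^\perp$ and first column of ones. Choose the true $\mu$ so that $w^\top\mu$ takes the values $m_j$. The score equations at $s=0$ show that the fitted probabilities are $F_j=\bar F(m_j)-\gamma\alpha_j$, where $\gamma$ solves $\sum_j\alpha_j\operatorname{logit}F_j=0$. This sum is strictly decreasing in $\gamma$ and equals $\varepsilon$ at $\gamma=0$. So, for small $\varepsilon>0$, $\gamma$ is positive and of order $\varepsilon$. Since $(y-F_j)^2-F_j(1-F_j)=(y-F_j)(1-2F_j)$ for binary $y$,
\[
\kappa=\frac\gamma4\sum_j\alpha_j(1-2F_j)=\frac\gamma4\{-1+O(\varepsilon)\}<0 .
\]
Now give each cluster size two with a small probability, independently of $w$. This secures $(B_2)$, leaves the fitted probabilities unchanged, and keeps $\kappa$ negative. \qed

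\end{document}
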